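\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Field}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\YY}{\mathcal Y}
\newcommand{\GHa}{\widehat{GH}}
\newcommand{\tha}{\widehat\theta}

\title{The transverse invariant in grid homology over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the transverse invariant $\tha$ in integral grid homology
can have any order and any divisibility, and that finitely many such
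values can be prescribed within one knot type and self-linking number.
In particular, the integral invariant distinguishes transverse knots
for which $\tha$ vanishes over every field.
\end{abstract}

\section{Introduction}
\label{sec:first}

In \cite{OST} Ozsv\'ath, Szab\'o and Thurston associated to a
transverse knot $T$ in the standard contact $S^3$ a class $\tha(T)$ in
the knot Floer homology of its mirror. Their construction uses the
description of this group by grid diagrams \cite{MOS, MOST}, in which
the class is represented by a single state $\x^+$. It agrees with the
invariant of \cite{LOSS} by \cite{BVV}, and it has been used to
distinguish many transverse knots with equal classical invariants
\cite{NOT, Vertesi, KN}. These applications use coefficients in
$\Z/2\Z$. The grid complex, however, lifts to $\Z$ with the help of a
sign assignment \cite{MOST, signs}, and one can ask whether the
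integral class carries more information than its reduction. As far as
we know, no example has been found in which the integral class is
anything other than zero or the generator of an infinite cyclic
summand.

Until recently it was not even known whether the ambient group can have
torsion. Cheng, Li and Wang \cite{CLW} showed that it can, by
realizing certain simplicial chain complexes as summands of grid
complexes. To do the same for the transverse class, one has to find a
summand which contains $\x^+$. This state is tied to the markings:
each of its points has an $X$--marking immediately to its southwest,
and the differential may not cross these squares.

In this paper we determine all possible values of the integral
class. By a \emph{pointed group} we mean a finitely generated abelian
group $A$ together with an element $a\in A$. Two pointed groups
$(A,a)$ and $(B,b)$ are \emph{equivalent} if there are homomorphisms
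$A\to B$ and $B\to A$ taking $a$ to $b$ and $b$ to $a$. The
equivalence class $[A,a]$ remembers the order of $a$, the integers
which divide $a$, and the fields $\Field$ for which $a\otimes 1\in
A\otimes\Field$ vanishes. If the grid diagram $\G$ represents $T$, we
set
\[
\Theta(T)=[\GHa(\G;\Z),\tha],
\]
where $\tha$ is the homology class of $\x^+$. We check in
Proposition~\ref{p:invariance} that this is a transverse invariant.
Our main result is

\begin{thm}\label{thm:main}
Let $(A_1,a_1),\ldots,(A_k,a_k)$ be pointed groups. There are
transverse knots $T_1,\ldots,T_k$ in the standard contact $S^3$, with
the same oriented smooth knot type and the same self-linking number,
such that $\Theta(T_i)=[A_i,a_i]$ for every $i$. They are push-offs of
Legendrian knots with equal Thurston--Bennequin numbers and with
rotation number zero.
\end{thm}

Special choices of the pointed groups give the following.

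\begin{cor}\label{cor:main}
\begin{enumerate}
\item For every $m\geq 1$ there is a transverse knot for which $\tha$
generates a summand $\Z/m\Z$, and one for which $\tha$ is $m$ times
the generator of a summand $\Z$.
\item Let $\mathcal P$ be a set of characteristics of fields. There is
a transverse knot for which $\tha$ is nonzero precisely over the
fields with characteristic in $\mathcal P$ if and only if
$\mathcal P$ is finite and omits $0$, or is cofinite and contains $0$.
\item For every $k$ there are $k$ transverse knots with the same
classical invariants for which $\tha$ vanishes over every field, and
which are pairwise distinguished by the order of $\tha$ over $\Z$.
\end{enumerate}
\end{cor}

These statements concern the hat version of the invariant. We make no
claim about the minus version of the invariant of our examples, and we
have not tried to make the diagrams small.

The proof goes through \emph{weighted diagrams}, in which a square may
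carry any number of $O$--markings. In such a diagram we can block
every square outside a chosen configuration of rectangles. We design
the configuration so that the states connected to $\x^+$ are solutions
of a system of constraints, each involving two Boolean variables. On
such a set of solutions the anticommutation of squares determines the
signs up to gauge equivalence. This lets us identify the integral
complex, up to quasi-isomorphism, with the cochain complex of a
prescribed $2$--complex, without computing a single sign in the grid.
We then convert weighted diagrams into grid diagrams of knots.

The overall plan of finding a simplicial complex in a grid with extra
marks, and then adding rows and columns, is also that of \cite{CLW};
the configuration and the conversion used here are different. As in
\cite{OST, NOT}, we obtain two transverse knots from the two canonical
states of one diagram, and as in \cite{EH, Vertesi} we use connected
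sums to obtain more than two.

The paper has three further sections. Section~\ref{sec:second} sets up
the invariant over $\Z$ and states the realization result for weighted
diagrams, Theorem~\ref{thm:weighted}. In Section~\ref{sec:third} we
deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from it.
Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:fourth}.

\section{Sign assignments and weighted diagrams}
\label{sec:second}

We follow the conventions of \cite{book}. A \emph{grid} is a torus with
$n$ horizontal and $n$ vertical circles, and a \emph{state} is a set of
$n$ intersection points, one on each circle. A \emph{rectangle} from
$\x$ to $\y$ is an embedded rectangle with sides on the circles, whose
northeast and southwest corners form $\x\setminus\y$ and whose other
two corners form $\y\setminus\x$. We call the former its
\emph{initial} corners and the latter its \emph{terminal} corners. The
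rectangle is \emph{empty} if its interior misses $\x$.

\begin{defn}
A {\bf sign assignment} is a function $S$ from the set of all
rectangles, empty or not, to $\{\pm1\}$ with the following properties.
If a domain decomposes into two rectangles as $r_1*r_2$ and as
$r_1'*r_2'$, with different intermediate states, then
$S(r_1)S(r_2)=-S(r_1')S(r_2')$. If $r_1*r_2$ is a horizontal annulus
then $S(r_1)S(r_2)=1$, and if it is a vertical annulus then
$S(r_1)S(r_2)=-1$. Two sign assignments are {\bf gauge equivalent} if
their ratio on the rectangles from $\x$ to $\y$ is $g(\x)g(\y)$ for
some $\{\pm1\}$--valued function $g$ on the states.
\end{defn}

\begin{thm}[\cite{MOST, signs}; see {\cite[Chapter~15]{book}}]
\label{thm:signs}
Every grid has a sign assignment, and any two are gauge equivalent.
\end{thm}

The case of empty rectangles is from \cite{MOST}, and the extension to
all rectangles is from \cite[Section~4]{signs}. We need the extension
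for the following observation.

\begin{lemma}\label{l:restrict}
Let $P$ be a proper subset of a state, and erase the circles through
the points of $P$. Identify the states of the resulting smaller grid
with the states containing $P$. Then a sign assignment on the original
grid restricts to a sign assignment on the smaller one.
\end{lemma}
\begin{proof}
A rectangle of the smaller grid is also a rectangle of the original
one, possibly containing points of $P$. Equalities between domains, and
annuli, are preserved by this identification.
\end{proof}

We will use the standard description of a composite $r_1*r_2$ of two
empty rectangles going from $\x$ to $\z$ \cite[Section~4.4]{book}:
\begin{itemize}
\item[$(*)$] If $\x\neq\z$, the composite has exactly one other
decomposition into two empty rectangles, with a different intermediate
state. If $\x=\z$, it is a single row or column, and for each $\x$
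every row and every column occurs exactly once.
\end{itemize}

Suppose that some squares of a grid are declared to be \emph{free},
and that no row or column is entirely free. A \emph{free rectangle} is
an empty rectangle consisting of free squares. Let $C$ be the free
abelian group on the states, and let $\partial$ count free rectangles
with the signs given by $S$. By $(*)$ we have $\partial^2=0$. By
Theorem~\ref{thm:signs}, changing $S$ amounts to changing the signs of
some generators. A set $\YY$ of states is \emph{closed} if every free
rectangle with one end in $\YY$ has both ends in $\YY$. A closed set
spans a direct summand $C(\YY)$ of the complex. Hence, if $\x\in\YY$ is
a cycle, then
\begin{equation}\label{eq:closed}
[H(C),\x]=[H(C(\YY)),\x].
\end{equation}
Here and below we write a cycle for its homology class.

For a grid diagram $\G$ of a knot, the free squares are those without
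an $X$ or an $O$, and $C(\G)$ is the fully blocked grid complex. The
states $\x^+$ and $\x^-$ consist of the northeast and of the southwest
corners, respectively, of the squares containing an $X$. Every
rectangle starting at one of them contains an $X$, so both are cycles.

Recall also the complex $GC^-(\G;\Z)$ over $\Z[V_1,\ldots,V_n]$, in
which rectangles may cross the $O$'s. Its quotient by $V_n$ has
homology $\GHa(\G;\Z)$, and its quotient by all the variables is
$C(\G)$. Multiplications by the $V_i$ are chain homotopic over
$\Z[V_1,\ldots,V_n]$ \cite[Section~15.1]{book}.

\begin{lemma}\label{l:hat}
We have $[\GHa(\G;\Z),\tha]=[H(C(\G)),\x^+]$.
\end{lemma}
\begin{proof}
Let $C_i$ be the quotient of $GC^-(\G;\Z)$ by $V_{i+1},\ldots,V_n$.
For $1\leq i<n$, multiplication by $V_i$ on $C_i$ is injective and
null-homotopic, with cokernel $C_{i-1}$. The mapping cone of a
null-homotopic map splits, so $H(C_i)\to H(C_{i-1})$ is split
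injective. The composite of these maps takes $\tha$ to the class of
$\x^+$.
\end{proof}

In a planar picture of $\G$, the knot runs vertically from $X$ to $O$
and horizontally from $O$ to $X$. Turning its northeast and southwest
corners into cusps, smoothing the others, rotating clockwise by
$45^\circ$ and reversing all crossings gives the front of a Legendrian
knot $\Lambda(\G)$. Its transverse push-off $T(\G)$ has self-linking
number $tb-r$. Every transverse knot arises in this way. Two diagrams
give transversely isotopic knots if and only if they are related by
cyclic permutations, commutations, and (de)stabilizations of types
$X{:}NW$, $X{:}SE$ and $X{:}SW$ \cite[Section~4]{OST}. Such a
stabilization replaces a square containing an $X$ by a $2\times2$
block with two $X$'s and one $O$, and its type names the unmarked
square of the block.

The invariance of $\tha$ is proved in \cite{OST} modulo $2$. We adapt
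the argument to obtain the integral statement that we need.

\begin{prop}\label{p:invariance}
The class $[\GHa(\G;\Z),\tha]$ depends only on the transverse isotopy
class of $T(\G)$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:hat} it is enough to find, for each move from $\G$ to
$\G'$, maps between $C(\G)$ and $C(\G')$ in both directions which
commute or anticommute with $\partial$ and take $\x^+$ to $\pm\x^+$.
A cyclic permutation does not change the toroidal diagram.

For a commutation, the signed count of empty pentagons avoiding the
$X$'s is a chain map \cite[Section~15.3]{book}. Exactly one such
pentagon starts at $\x^+(\G)$; it contains no $O$ and ends at
$\x^+(\G')$ (see \cite[Section~6]{OST} or \cite[Section~6.4]{book}).
Setting the variables to zero gives the required map. The inverse
commutation gives the map in the other direction.

Now let $\G'$ be a stabilization, and let $p$ be the center of the new
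block. By Lemma~\ref{l:restrict} the states containing $p$, with the
free rectangles between them, form a complex $I$ which we may identify
with $C(\G)$. For a marking $Z$, let $\Phi_Z$ be the signed count of
empty rectangles containing $Z$ and no other marking. Every row and
column contains two markings, so $(*)$ shows that $\Phi_Z$
anticommutes with $\partial$. Let $O$ be the $O$--marking of the block.

Suppose that the type is $X{:}NW$ or $X{:}SE$, so that the two $X$'s
are northeast and southwest of $p$. Then $I$ is a subcomplex, and its
inclusion preserves $\x^+$. A rectangle counted by $\Phi_O$ has $p$ as
a terminal corner, so $\Phi_O$ takes values in $I$. Let $X$ be the
marking southwest of $p$, and let $\Phi_{XO}$ count the empty
rectangles whose markings are exactly $X$ and $O$. By $(*)$,
\[
\partial\Phi_{XO}+\Phi_{XO}\partial+\Phi_X\Phi_O+\Phi_O\Phi_X
=\pm\mathrm{id}.
\]
A rectangle starting at $\x^+$ contains the $X$ at its northeast
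corner. If that corner is $p$, the rectangle does not contain $O$.
Hence $\partial$, $\Phi_O$ and $\Phi_{XO}$ all vanish on $\x^+$, and
$\Phi_O\Phi_X\colon C(\G')\to I$ takes $\x^+$ to $\pm\x^+$.

Suppose finally that the type is $X{:}SW$. Now the $X$'s are northwest
and southeast of $p$, and $O$ is northeast of it. No free rectangle has
$p$ as a terminal corner, so the projection $\pi\colon C(\G')\to I$ is
a chain map. A rectangle counted by $\Phi_O$ has $p$ as its southwest
corner, so $\Phi_O$ descends to a map $I\to C(\G')$. The only such
rectangle starting at $\y=\x^+(\G)\cup\{p\}$ is the square containing
$O$, and it ends at $\x^+(\G')$. In the other direction use
$\pi\Phi_X$, where $X$ is the marking southeast of $p$. A rectangle
contributing to $\pi\Phi_X(\x^+(\G'))$ has its northeast corner at
that of $X$, and its northwest corner at $p$. It is therefore the
column of $X$ with the square of $O$ removed, and it ends at $\y$.
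\end{proof}

The following generalization of a grid diagram is close to the
diagrams for spatial graphs of Harvey and O'Donnol \cite{HO}.

\begin{defn}
Consider a planar $n\times n$ array of squares, $n\geq2$, with one $X$
in each row and column, and with a nonnegative integer weight in every
other square. Form the directed graph whose vertices are the $X$'s,
and in which the number of arrows $a\to b$ is the weight of the square
in the column of $a$ and the row of $b$. The array is a {\bf weighted
diagram} if this graph is connected and has an Eulerian circuit. A
square is {\bf free} if it contains no $X$ and has weight zero. The
diagram is {\bf framed} if its southwest and northeast corner squares
contain an $X$, and no square along its boundary is free.
\end{defn}

After identifying opposite sides of a weighted diagram $\DD$ we get a
complex $C(\DD)$ and cycles $\x^\pm$ as before. The four corners of the
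array become one point, the \emph{corner point}. For an arrow
$a\to b$ put
\[
\rho(a\to b)=\mathbf 1[\text{$b$ is to the right of $a$}]
-\mathbf 1[\text{$b$ is above $a$}],
\]
and let $\rho(\DD)$ be the sum of these numbers over all arrows.

A planar grid diagram $\G$ of a knot is a weighted diagram, with weight
one at each $O$. Each arrow corresponds to one vertical and one
horizontal segment of the knot, so $\rho(\G)$ is the number of
rightward segments minus the number of upward segments. A down cusp
joins a rightward and a downward segment, and an up cusp joins a
leftward and an upward one. Counting ends of segments, we see that
$2\rho(\G)$ is the number of down cusps minus the number of up cusps.
Thus
\begin{equation}\label{eq:classical}
r(\Lambda(\G))=\rho(\G),\qquad
tb(\Lambda(\G))=-\mathrm{writhe}(\G)-\tfrac12\#\{\text{cusps}\}.
\end{equation}

We can now state the realization result.

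\begin{thm}\label{thm:weighted}
For every pointed group $(A,a)$ there is a framed weighted diagram
$\DD$ with $\rho(\DD)=0$ and with the following properties.
\begin{enumerate}
\item There is a closed set $\YY$ of states, each containing the corner
point, such that $\x^+\in\YY$ and $[H(C(\YY)),\x^+]=[A,a]$.
\item No point of $\x^-$ is a corner of a free square.
\end{enumerate}
\end{thm}

\subsection{Two examples}

If no square of $\DD$ is free, the differential vanishes and
$[H(C(\DD)),\x^+]=[\Z,1]$. This is the case for the $2\times2$ diagram
of the unknot. If exactly one square is free, and its northwest and
southeast corners belong to $\x^+$, then $\x^+$ is a boundary and we
get $[0,0]$.

The next example shows how a relation with three terms can arise. Put
$p=(0,0)$, and suppose that the free squares form the three rectangles
\[
c=[0,1]^2,\qquad z^h=[-2,0]\times[-1,0],\qquad z^v=[-1,0]\times[-2,0].
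\]
A state containing $p$, $(1,1)$, $(-2,-1)$ and $(-1,-2)$ has three
terms in its differential. In the term coming from $c$, no point has a
free square immediately to its southwest, so that term can play the
role of $\x^+$. The diagrams of Section~\ref{sec:fourth} are assembled
from copies of this configuration.

\section{Transverse knots with prescribed invariants}
\label{sec:third}

We postpone the proof of Theorem~\ref{thm:weighted}, and first show how
it implies the results of the introduction.

\begin{defn}
An {\bf inflation} of a weighted diagram $\DD$ is a grid diagram $\G$
of a knot, obtained by subdividing the rows and columns of $\DD$, such
that
\begin{itemize}
\item[(I-1)] each square of $\DD$ containing an $X$ becomes a square
block whose $X$'s fill its southwest--northeast diagonal;
\item[(I-2)] each other square of $\DD$ becomes a block containing as
many $O$'s as its weight;
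\item[(I-3)] if $p$ is a common corner of two consecutive $X$--squares
in a block, then that block contains an $O$ somewhere to the northwest
of $p$, and an $O$ somewhere to the southeast of $p$.
\end{itemize}
The points $p$ in (I-3) are the {\bf inner points}. For a state $\y$
of $\DD$, let $\overline\y$ be the state of $\G$ consisting of $\y$ and
all the inner points.
\end{defn}

\begin{lemma}\label{l:exists}
Every weighted diagram $\DD$ has an inflation, and every inflation $\G$
satisfies $\rho(\G)=\rho(\DD)$.
\end{lemma}
\begin{proof}
Replace an $X$ with $d$ outgoing arrows by a block of size $N=d+3$,
and number its $X$'s by $1,\ldots,N$ from southwest to northeast.
Follow an Eulerian circuit of $\DD$. At the first visit to a block,
pass through its $X$'s numbered $N-1,1,N,2$, in this order. At each of
the other $d-1$ visits, pass through a different one of
$3,\ldots,N-2$. This gives a cyclic order on all the $X$'s. Whenever
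$\beta$ follows $\alpha$, put an $O$ in the column of $\alpha$ and the
row of $\beta$. We get a grid diagram of a knot satisfying (I-1) and
(I-2). The step $1\to N$ puts an $O$ northwest of every inner point of
the block. Since $N\geq4$, one of the steps $N-1\to1$ and $N\to2$ puts
an $O$ southeast of it. So (I-3) holds.

In any inflation, an arrow within a diagonal block contributes zero to
$\rho$, and the other arrows contribute as they do in $\DD$.
\end{proof}

\begin{lemma}\label{l:inflate}
Let $\G$ be an inflation of $\DD$, and let $\y$ be a state of $\DD$.
The free rectangles of $\G$ which start or end at $\overline\y$ are
precisely the free rectangles of $\DD$ which start or end at $\y$.
Moreover $\x^+(\G)=\overline{\x^+(\DD)}$.
\end{lemma}
\begin{proof}
The last statement follows from (I-1). Consider a rectangle of $\G$
with opposite corners $p,q\in\overline\y$. If both belong to $\y$, the
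rectangle is a union of blocks. It avoids the markings exactly when
these blocks come from free squares, and then it contains no inner
point. So it is free in $\G$ if and only if it is free in $\DD$.

It remains to show that the rectangle contains a marking when $p$ is an
inner point. The circles through $p$ cut its block into four parts,
and each part contains a marking by (I-1) and (I-3). If $q$ is not an
inner point of the same block, the rectangle contains one of these
parts.

Suppose that $q$ is an inner point of the same block. Let $R$ be the
set of rows and $K$ the set of columns of the block lying between $p$
and $q$. If $p$ is an initial corner, the rectangle contains an $X$
next to $p$. Otherwise it consists either of the squares in the rows
$R$ and outside the columns $K$, or of those in the columns $K$ and
outside the rows $R$. If it contained no $O$, all markings of the rows
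$R$ and the columns $K$ would lie in their intersection. They would
then form a nonempty proper sublink, whereas $\G$ represents a knot.
\end{proof}

Let $\DD_1,\ldots,\DD_k$ be framed weighted diagrams. Their \emph{sum}
is obtained by placing them along the diagonal, with the northeast
square of $\DD_j$ coinciding with the southwest square of $\DD_{j+1}$,
and giving weight zero to all remaining squares.

\begin{lemma}\label{l:sum}
Let $\G_j$ be an inflation of $\DD_j$ for each $j$. Then the sum has an
inflation $\G$ whose knot is the oriented connected sum of the knots of
the $\G_j$, and
\[
tb(\Lambda(\G))=\sum_j tb(\Lambda(\G_j))+k-1,\qquad
\rho(\G)=\sum_j\rho(\DD_j).
\]
\end{lemma}
\begin{proof}
Place the $\G_j$ along the diagonal, corner to corner. Regard the last
diagonal block of $\G_j$ and the first one of $\G_{j+1}$ as the two
parts of one block. By (I-3), the $O$ in the top row of $\G_j$ and the
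$O$ in the bottom row of $\G_{j+1}$ both lie in this block. Move the
former up by one square and the latter down by one square. They now
lie northwest and southeast of the new inner point, and (I-3) continues
to hold at the old inner points. Conditions (I-1) and (I-2) are clear.

This operation joins the top edge of the knot of $\G_j$ to the bottom
edge of the knot of $\G_{j+1}$, without creating or removing crossings.
It therefore forms their oriented connected sum. It removes the two
cusps at the $X$'s next to the new inner point, and changes the type of
no other corner. The formulas now follow from \eqref{eq:classical} and
Lemma~\ref{l:exists}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\DD_j$ and $\YY_j$ be given by Theorem~\ref{thm:weighted} for
$(A_j,a_j)$, and let $\G_j$ be an inflation of $\DD_j$. Write
$\DD_j^*$ and $\G_j^*$ for their rotations through $180^\circ$. Then
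$\DD_j^*$ is framed, $\rho(\DD_j^*)=0$, and $\G_j^*$ is an inflation of
$\DD_j^*$. The diagrams $\G_j$ and $\G_j^*$ have the same oriented knot
type, writhe and number of cusps. The rotation takes $\x^-(\DD_j)$ to
$\x^+(\DD_j^*)$.

Fix $i$. Let $\DD$ be the sum of
\[
\DD_1^*,\ldots,\DD_{i-1}^*,\ \DD_i,\ \DD_{i+1}^*,\ldots,\DD_k^*,
\]
let $\G$ be its inflation from Lemma~\ref{l:sum}, and put $T_i=T(\G)$.
By that lemma and \eqref{eq:classical}, the smooth type and the
Thurston--Bennequin number of $\Lambda(\G)$ do not depend on $i$, and
its rotation number is zero.

Each interior line of the array $\DD$ is an interior line of exactly one
summand. For $\y\in\YY_i$, form the state of $\DD$ consisting of the
corner point, the interior points of $\y$, and the interior points of
$\x^+(\DD_j^*)$ for all $j\neq i$. For $\y=\x^+(\DD_i)$ this state is
$\x^+(\DD)$.

A free rectangle starting or ending at one of these states has two
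corners in it, so at least one of them is an interior point of a
summand. By Theorem~\ref{thm:weighted}(2) this summand is $\DD_i$.
Since $\DD_i$ is framed, the whole rectangle lies inside $\DD_i$. Thus
our states form a closed set, with the same free rectangles as $\YY_i$.
By Lemma~\ref{l:inflate} the same holds for the corresponding states of
$\G$, and these include $\x^+(\G)$. By Lemma~\ref{l:restrict}, the
signs of these rectangles in $\G$ come from a sign assignment on the
grid of $\DD_i$. Hence Lemma~\ref{l:hat} and \eqref{eq:closed} give
\[
\Theta(T_i)=[H(C(\YY_i)),\x^+]=[A_i,a_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), take $(A,a)=(\Z/m\Z,1)$ or $(\Z,m)$. In both cases the only
endomorphism of $A$ fixing $a$ is the identity, so the equivalence
exhibits $A$ as a summand of $\GHa(\G;\Z)$, with $a$ corresponding to
$\tha$.

By the universal coefficient theorem, the invariant over a field
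$\Field$ vanishes if and only if $a\otimes1=0$ in $A\otimes\Field$.
Taking $m$ to be a product of distinct primes in the two examples above
realizes all the sets listed in (2). There are no others. A torsion
element vanishes in characteristic zero and modulo almost all primes,
while an element of infinite order survives in characteristic zero and
modulo almost all primes.

For (3), take $(A_i,a_i)=(\Z/2^{i+1}\Z,2)$. This element has order
$2^i$, and it vanishes in $A_i\otimes\Field$ for every field $\Field$.
\end{proof}

\section{The existence of the weighted diagrams}
\label{sec:fourth}

We now prove Theorem~\ref{thm:weighted}. We first describe a class of
formal complexes and show that their signs are rigid. We then realize
one of them by rectangles in the plane, and finally build a weighted
diagram around these rectangles.

\subsection{Formal complexes and their signs}

\begin{defn}
A {\bf system} is a finite set $V$ with two collections of two-element
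subsets, called {\bf exclusions} and {\bf covers}. A {\bf solution} is
a subset $s\subset V$ which contains no exclusion and meets every
cover. We write $N(v)$ for the set of elements forming an exclusion
with $v$.
\end{defn}

Order $V$, and identify subsets with monomials in the exterior algebra
on $V$ over $\Z$. Let $I$ be the ideal spanned by the monomials meeting
every cover, and $J$ the ideal spanned by those containing an
exclusion. The group $C(V)=(I+J)/J$ has the solutions as a basis. We
make it a complex using left multiplication by
$\omega=\sum_{v\in V}v$. If there are no covers, the solutions are the
faces of a simplicial complex, and $C(V)$ is its augmented cochain
complex.

Join two solutions by an edge if they differ in exactly one element. A
\emph{square} in this graph consists of four solutions $s$,
$s\cup\{a\}$, $s\cup\{b\}$ and $s\cup\{a,b\}$. The differential of
$C(V)$ puts a sign on each edge, and the product of these signs around
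each square is $-1$.

\begin{lemma}\label{l:gauge}
Suppose that two choices of signs on the edges both have product $-1$
around every square. Then their ratio on the edge from $s$ to $s'$ is
$g(s)g(s')$ for some $\{\pm1\}$--valued function $g$ on the solutions.
\end{lemma}

The proof combines two familiar facts: solutions of such systems are
closed under majority \cite{Schaefer}, and the square complex of a
median graph is simply connected \cite{Chepoi}.

\begin{proof}
Given three solutions, the set of elements belonging to at least two of
them is again a solution. Indeed, if it contained an exclusion or
missed a cover, then by the pigeonhole principle so would one of the
three.

The ratio $\eta$ of the two signs has product $1$ around each square.
We must show that it has product $1$ along every closed walk
$s_0,s_1,\ldots,s_l=s_0$. We use induction on
$\sum_i|s_i\triangle s_0|$, where $\triangle$ is the symmetric
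difference. If $l>0$, choose $i$ with $|s_i\triangle s_0|$ maximal.
Then $s_{i-1}=s_i\triangle\{a\}$ and $s_{i+1}=s_i\triangle\{b\}$ for
some $a,b\in s_i\triangle s_0$. If $a=b$, delete these two steps.
Otherwise $s_i\triangle\{a,b\}$ is the majority of $s_0$, $s_{i-1}$ and
$s_{i+1}$. It is therefore a solution and completes a square, and we
replace $s_i$ by it. In both cases the product of $\eta$ is unchanged
and the sum decreases.
\end{proof}

Next we give two ways of simplifying a system. The second is similar to
the edge subdivision of independence complexes in \cite{Csorba}. We
allow quasi-isomorphisms to anticommute with the differentials.

\begin{lemma}\label{l:connector}
Suppose that $m\in V$ lies in the covers $\{m,v\}$ and $\{m,w\}$, and
in no other cover or exclusion. Let $V'$ be obtained by deleting $m$
and these two covers, and adding the exclusion $\{v,w\}$. There is a
quasi-isomorphism $C(V)\to C(V')$ which takes each solution $s$ not
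containing both $v$ and $w$ to $\pm(s\setminus\{m\})$.
\end{lemma}
\begin{proof}
The solutions containing both $v$ and $w$ span a subcomplex. On these
solutions $m$ is unconstrained, so the subcomplex is the cone of an
isomorphism, and is acyclic. All other solutions contain $m$, and
deleting $m$ identifies the quotient with $C(V')$.
\end{proof}

\begin{lemma}\label{l:contract}
Suppose that $\{v,c\}$ is a cover but not an exclusion, that $v$ and
$c$ lie in no other cover, and that $N(v)\cap N(c)=\emptyset$. Let $V'$
be obtained by deleting $v$, $c$ and the pairs containing them, and
adding the exclusions $\{a,b\}$ for all $a\in N(v)$ and $b\in N(c)$.
Then
\[
\varphi\colon C(V')\to C(V),\qquad \varphi(s)=(v+c)\wedge s,
\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $s\subset V'$ meet every cover of $V'$. It is a solution of $V'$ if
and only if at least one of $s\cup\{v\}$ and $s\cup\{c\}$ is a solution
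of $V$. So $\varphi$ is well defined. It anticommutes with the
differentials because $\omega=\omega'+(v+c)$, where $\omega'$ is the
sum of the elements of $V'$, and $(v+c)\wedge(v+c)=0$.

Filter both complexes by the number of elements of $V'$. The associated
graded complex of $C(V)$ is a direct sum over the solutions $s$ of
$V'$. The summand of $s$ has as a basis either just one of $v\wedge s$
and $c\wedge s$, or both of them together with $v\wedge c\wedge s$. In
each case its homology is $\Z$, generated by $\varphi(s)$. Since the
filtrations are finite, the lemma follows.
\end{proof}

We say that $V'$ is obtained by \emph{contracting} the cover $\{v,c\}$.

\subsection{A configuration of rectangles}

\begin{lemma}\label{l:complex}
For every pointed group $(A,a)$ there are a finite two-dimensional
simplicial complex $\Delta$ and an oriented triangle $\sigma$ such that
\begin{enumerate}
\item an isomorphism $H^2(\Delta;\Z)\cong A$ takes the class of the
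cochain $\sigma^*$ dual to $\sigma$ to $a$;
\item every set of pairwise adjacent vertices spans a simplex;
\item the vertices are partitioned into three sets, each with at least
two elements and containing no edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite presentation of $A$ with generators $g_1=a,g_2,\ldots$
and relations $\sum_j r_{ij}g_j=0$. Take a wedge of circles $t_i$, one
for each relation, and for each $j$ attach a disk along
$\prod_i t_i^{r_{ij}}$. The second cellular cohomology of this space is
$A$, with $g_j$ dual to the $j$th disk. Let $\Delta$ be the second
barycentric subdivision of a triangulation refining the cell structure,
and let $\sigma$ be a triangle in the first disk, oriented like that
disk. This gives (1). Properties (2) and (3) hold because $\Delta$ is a
barycentric subdivision; the three sets consist of the barycenters of
the simplices of dimensions $0$, $1$ and $2$ of the first subdivision.
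\end{proof}

Fix such $\Delta$ and $\sigma$. Number the vertices of $\Delta$ by
$1,\ldots,M$ in such a way that the three sets in (3) are intervals
$I_1,I_2,I_3$, whose smallest elements $u_1,u_2,u_3$ are the vertices
of $\sigma$.

We draw three rooted trees in the plane. The $\ell$th tree has a
vertical \emph{spine} with vertices $(0,-10i)$ for $i\in I_\ell$, and
its root is the top vertex $(0,-10u_\ell)$. To the vertex $(0,-10i)$ we
attach the $i$th \emph{wire}, which is the path
\[
(0,-10i)\longrightarrow(-10i,-10i)\longrightarrow(-10i,-10(M+1)).
\]
All edges are directed away from the roots, so each points left or
down. For $i<j$ the vertical edge of the $i$th wire crosses the
horizontal edge of the $j$th wire at $Q_{ij}=(-10i,-10j)$, and there
are no other crossings.

Call $Q=Q_{ij}$ \emph{active} if $\{i,j\}$ is not an edge of $\Delta$.
At an active crossing, subdivide the horizontal edge by a vertex at
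$Q-(2,0)$, and the vertical edge by a vertex at $Q-(0,2)$. A vertex
other than a root is a \emph{fork} if it has two outgoing edges, and is
\emph{ordinary} otherwise. Put $\lambda(P)=0$, $1$ or $2$ according as
$P$ is a root, an ordinary vertex or a fork.

Let $V$ be the following set of closed rectangles; see
Figure~\ref{f:local}.
\begin{itemize}
\item At an ordinary vertex $P$, the square $z_P=P+[-1,0]^2$.
\item At a fork $P$, the two rectangles
$z_P^h=P+[-2,0]\times[-1,0]$ and $z_P^v=P+[-1,0]\times[-2,0]$.
\item For an edge $e$ from $P=(P_1,P_2)$ to $P'=(P_1',P_2')$, the
rectangle
\[
c_e=\begin{cases}
[P_1',\,P_1-\lambda(P)]\times[P_2,\,P_2+1]&\text{if $e$ is horizontal,}\\
[P_1,\,P_1+1]\times[P_2',\,P_2-\lambda(P)]&\text{if $e$ is vertical.}
\end{cases}
\]
\item At an active crossing $Q$, the square $m_Q=Q+[-2,-1]^2$.
\end{itemize}
We refer to these as rectangles of type $z$, $c$ and $m$. As before,
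northeast and southwest corners are called initial, and the other two
are called terminal.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36,
  sh/.style={draw,fill=gray,fill opacity=0.4}]
\begin{scope}
\path[sh] (-4,0) rectangle (0,1);
\path[sh] (0,-4) rectangle (1,0);
\fill (0,0) circle (0.17);
\node at (-1,-6.2) {(a)};
\end{scope}
\begin{scope}[shift={(5.5,0)}]
\path[sh] (0,0) rectangle (3.5,1);
\draw (-1,-1) rectangle (0,0);
\path[sh] (0,-4.5) rectangle (1,-1);
\fill (0,0) circle (0.17);
\node at (0.5,-6.2) {(b)};
\end{scope}
\begin{scope}[shift={(17,0)}]
\path[sh] (0,0) rectangle (1,3);
\draw (-2,-1) rectangle (0,0);
\draw (-1,-2) rectangle (0,0);
\path[sh] (-5,0) rectangle (-2,1);
\path[sh] (0,-5) rectangle (1,-2);
\fill (0,0) circle (0.17);
\node at (-1.5,-6.2) {(c)};
\end{scope}
\begin{scope}[shift={(27,0)}]
\path[sh] (-2,0) rectangle (3,1);
\path[sh] (0,-2) rectangle (1,3);
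\draw (-3,-1) rectangle (-2,0);
\draw (-1,-3) rectangle (0,-2);
\path[sh] (-2,-2) rectangle (-1,-1);
\path[sh] (-5.5,0) rectangle (-3,1);
\path[sh] (0,-5.5) rectangle (1,-3);
\node at (-1.5,-6.2) {(d)};
\end{scope}
\end{tikzpicture}
\caption{{\bf The local configurations.} We show (a) a root, (b) an
ordinary vertex at which a wire turns, (c) a fork, and (d) an active
crossing. Rectangles of types $c$ and $m$ are shaded, and those of type
$c$ are drawn shortened. In (a)--(c) the dot is the vertex.}
\label{f:local}
\end{figure}

Make $V$ into a system as follows. The exclusions are the pairs
$\{c_e,z\}$, where $z$ is a rectangle of type $z$ at the head of $e$.
The covers are
\begin{itemize}
\item[(C-1)] the pairs $\{z,c_e\}$, where the tail $P$ of $e$ is not a
root, and $z$ is $z_P$ if $P$ is ordinary, and is $z^h_P$ or $z^v_P$,
according as $e$ is horizontal or vertical, if $P$ is a fork;
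\item[(C-2)] the pairs $\{c_e,c_{e'}\}$, where $e$ and $e'$ are the two
edges leaving a root;
\item[(C-3)] the pairs $\{m_Q,z_{Q-(2,0)}\}$ and $\{m_Q,z_{Q-(0,2)}\}$.
\end{itemize}
The two rectangles of an exclusion share an initial corner, and those
of a cover share a terminal corner. In both cases they occupy opposite
quadrants there. Let $s_0$ be the set of all rectangles of types $c$
and $m$. It is a solution. It is also a cycle in $C(V)$, since every
rectangle of type $z$ forms an exclusion with an element of $s_0$.

\begin{prop}\label{p:formal}
We have $[H(C(V)),s_0]=[A,a]$.
\end{prop}
\begin{proof}
First remove all the $m_Q$ by Lemma~\ref{l:connector}. Each active
crossing now gives an exclusion between two rectangles of type $z$, one
on each of its wires. Every element lies in at most one cover, and
$s_0$ has become, up to sign, the set of all rectangles of type $c$.
Denote the square at the end of the $i$th wire simply by $i$, and call
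these squares \emph{leaves}.

Next contract the covers $\{z,c\}$ of the form (C-1), working from the
leaves towards the roots. We claim that when $\{z,c\}$ is contracted,
$N(c)$ is the set of leaves lying beyond $c$ in its tree. Given the
claim, the contraction replaces $z$ by these leaves in every exclusion
containing $z$. In particular it does so in the exclusion of $z$ with
the rectangle $c^-$ of the edge entering its vertex, and so the claim
follows by induction. The set $N(z)$ consists of $c^-$ and possibly
one element on a different wire. In the latter case $z$ itself lies on
a wire, and the only leaf beyond $c$ is the leaf of that wire. Thus the
hypotheses of Lemma~\ref{l:contract} hold.

At such a step, let $s$ be the set of rectangles of type $c$ which
remain after the contraction. Since $c^-\in s$, we have
$\varphi(s)=c\wedge s$. So the distinguished class continues to be
represented, up to sign, by the set of all remaining rectangles of type
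$c$.

We are left with the leaves, and with a cover $\{c_\ell,c_\ell'\}$ at
each root, where $c_\ell$ is horizontal. The exclusions between leaves
are exactly the non-edges of $\Delta$, and
\[
N(c_\ell)=\{u_\ell\},\qquad N(c_\ell')=I_\ell\setminus\{u_\ell\}.
\]
Contract these three covers in turn. This adds no new exclusion,
because $I_\ell$ contains no edge of $\Delta$. At the $\ell$th step let
$t$ consist of $u_j$ for $j<\ell$ and of $c_j,c_j'$ for $j>\ell$. Every
leaf outside $I_\ell$ either belongs to $t$ or forms an exclusion with
an element of $t$. Hence, in the complex before the contraction,
\[
\varphi(u_\ell\wedge t)=c_\ell'\wedge u_\ell\wedge t,\qquad
\omega\wedge c_\ell'\wedge t
=c_\ell\wedge c_\ell'\wedge t+u_\ell\wedge c_\ell'\wedge t .
\]
So $\varphi(u_\ell\wedge t)$ is homologous to
$c_\ell\wedge c_\ell'\wedge t$.

The final system has no covers, and by Lemma~\ref{l:complex}(2) its
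solutions are the faces of $\Delta$. We have found an isomorphism from
$H(C(V))$ to the reduced cohomology of $\Delta$ which takes $s_0$ to
$\pm\sigma^*$. The proposition follows from Lemma~\ref{l:complex}(1).
\end{proof}

\subsection{From solutions to states}

Let $F$ be the union of the rectangles in $V$. A \emph{piece} is either
the $L$--shaped region $z_P^h\cup z_P^v$ at a fork, or a rectangle of
$V$ which is not one of these pairs. The \emph{special points} of a
rectangular piece are its corners. Those of an $L$--shaped piece are
the corners of $z_P^h$ and $z_P^v$, together with $P-(1,1)$. The
configuration has the following property.
\begin{itemize}
\item[(P)] A special point of one piece lies in another piece only if
it is the shared corner of an exclusion or a cover. It then lies in
exactly two pieces, which occupy opposite quadrants. An $L$--shaped
piece meets other pieces only at such shared corners.
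\end{itemize}
Indeed, every special point and every $L$--shaped piece lies in a box
$Q+[-3,1]^2$, where $Q\in(10\Z)^2$ is a vertex or a crossing. These
boxes are disjoint. In the box of a vertex or of an active crossing,
(P) is read off from the coordinates, as in Figure~\ref{f:local}. The
box of an inactive crossing contains no special point.

A \emph{horizontal segment} is a connected component of the union of
the horizontal sides of the rectangles in $V$, and vertical segments
are defined in the same way. Slide each segment by a small generic
amount perpendicular to itself, and let the rectangles follow their
sides. This preserves (P), and afterwards distinct segments lie on
distinct lines. We continue to name points by their old coordinates.

For a solution $s$, let $D_s$ be the sum of the rectangles in $s$,
viewed as a $2$--chain, except that $z_P^h\cap z_P^v$ is counted only
once when both rectangles at a fork belong to $s$. For a point $p$, let
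$\delta D_s(p)$ be the sum of the multiplicities of $D_s$ in the
northwest and southeast quadrants at $p$, minus those in the other two
quadrants. Let $\y_\emptyset$ be the formal sum of the initial corners
of the rectangles in $V$, each point taken once, minus the shared
corners of the covers. Define
\[
\y_s=\y_\emptyset+\delta D_s.
\]

\begin{lemma}\label{l:states}
For each solution $s$, the formal sum $\y_s$ is a set of special
points, with exactly one point on the line of each segment. Distinct
solutions give distinct sets.
\end{lemma}
\begin{proof}
The coefficients of $\y_s$ are computed directly from (P). They all
equal $0$ or $1$, and the points with coefficient $1$ are as follows.
\begin{itemize}
\item An initial corner belongs to $\y_s$ if and only if no rectangle
with this corner is in $s$.
\item At a fork $P$, the point $P-(0,1)$ belongs to $\y_s$ if and only
if $s$ contains $z_P^h$ but not $z_P^v$. For $P-(1,0)$ the roles are
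reversed. The point $P-(1,1)$ belongs to $\y_s$ if and only if $s$
contains both.
\item Any other terminal corner belongs to $\y_s$ if and only if every
rectangle with this corner is in $s$.
\end{itemize}

The coefficients of $\delta D_s$ add up to zero along any horizontal or
vertical line, so it is enough to count the points of $\y_\emptyset$ on
a segment. Ignore the top side of each $z_P^v$ and the right side of
each $z_P^h$; these lie in longer sides and contribute no further
points to $\y_\emptyset$. A segment is then a chain of sides joined end
to end, along which initial and terminal corners alternate. Omit any
terminal corners at the two ends. The remaining corners have
coefficients $1,-1,\ldots,-1,1$ in $\y_\emptyset$, which add up to one.

Finally, $\y_s$ determines the compactly supported chain $D_s$. This
determines $s$, since each rectangle of $V$ has a nonempty open subset
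disjoint from all the others.
\end{proof}

\begin{lemma}\label{l:moves}
Let $s$ be a solution. The axis-parallel rectangles in $F$ whose initial
corners lie in $\y_s$ are the differences $D_{s'}-D_s$, where $s'$ is a
solution obtained by adding one element to $s$. Those whose terminal
corners lie in $\y_s$ are the differences $D_s-D_{s'}$, where $s'$ is a
solution obtained by removing one element. None of these rectangles has
a special point in its interior.
\end{lemma}
\begin{proof}
Let $r\subset F$ have two opposite corners in $\y_s$, and let $p$ be
one of them. By (P), near $p$ the rectangle $r$ lies in a unique piece
$R$, and $p$ is a special point of $R$.

Suppose first that $R$ is a rectangle. If $r$ were wider or taller than
$R$, then at another corner of $R$ it would contain a quadrant adjacent
to that of $R$. By (P) such a quadrant is not in $F$. So $r\subset R$.
The corner of $r$ opposite to $p$ is special, and therefore $r=R$. By
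the list in the previous proof, both initial corners of $R$ lie in
$\y_s$ exactly when $R\notin s$ and $s\cup\{R\}$ is a solution. Both
terminal corners lie in $\y_s$ exactly when $R\in s$ and
$s\setminus\{R\}$ is a solution.

Suppose now that $R=z^h\cup z^v$ is the piece at a fork, which we take
to be the origin. By (P) the interior of $R$ is a component of the
interior of $F$, so again $r\subset R$. Let $c$ be the rectangle of the
incoming edge, and let $c^h,c^v$ be those of the two outgoing edges. The
points of $\y_s$ in $R$ are
\begin{center}
\begin{tabular}{c|l}
$s\cap\{z^h,z^v\}$ & $\y_s\cap R$\\ \hline
$\emptyset$ & $(-2,-1)$; \ $(-1,-2)$; \ $(0,0)$ if $c\notin s$\\
$\{z^h\}$ & $(0,-1)$; \ $(-1,-2)$; \ $(-2,0)$ if $c^h\in s$\\
$\{z^v\}$ & $(-1,0)$; \ $(-2,-1)$; \ $(0,-2)$ if $c^v\in s$\\
$\{z^h,z^v\}$ & $(-1,-1)$; \ $(-2,0)$ if $c^h\in s$; \ $(0,-2)$ if
$c^v\in s$.
\end{tabular}
\end{center}
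In the first row, pairs of these points span a rectangle in $R$ only if
$c\notin s$. They then span $z^h$ and $z^v$, corresponding to adding
these elements to $s$. In the second row they span
$[-1,0]\times[-2,-1]$, which corresponds to adding $z^v$. If
$c^h\in s$ they also span $z^h$, which corresponds to removing $z^h$.
The third row is symmetric to the second. In the last row they span
$[-2,-1]\times[-1,0]$ if $c^h\in s$, and $[-1,0]\times[-2,-1]$ if
$c^v\in s$; these correspond to removing $z^h$ and $z^v$, respectively.
In each row the remaining pair spans a rectangle containing
$[-2,-1]^2$, which is not in $R$. These are exactly the changes of
$z^h$ or $z^v$ that lead to another solution.

The last assertion holds because no special point lies in the interior
of a piece.
\end{proof}

The next lemma is what allows $\y_{s_0}$ to become part of $\x^+$.

\begin{lemma}\label{l:southwest}
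If $p\in\y_{s_0}$, then $p-(\epsilon,\epsilon)\notin F$ for all
sufficiently small $\epsilon>0$.
\end{lemma}
\begin{proof}
The northeast corner of a rectangle of type $z$ is an initial corner of
a rectangle of type $c$. So every northeast corner of a rectangle in
$V$ is an initial corner of an element of $s_0$, and does not belong to
$\y_{s_0}$. The three exceptional points $P-(0,1)$, $P-(1,0)$ and
$P-(1,1)$ at a fork do not belong to $\y_{s_0}$ either. By (P), no
rectangle of $V$ occupies the southwest quadrant at any other special
point.
\end{proof}

\subsection{The definition of the diagram}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Translate and rescale so that $F\subset(0,1)^2$, and write
\[
\y_{s_0}=\{(x_1,y_1),\ldots,(x_q,y_q)\}.
\]
Choose $\epsilon\in(0,1)$ small enough for Lemma~\ref{l:southwest} to
hold at all these points, and smaller than the distance between any two
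of the $x_i$ or any two of the $y_i$. Let $E$ consist of the points
\[
(-1,-1),\quad(2,4),\quad(3,3),\quad(4,2),\quad(q+5,q+5),
\]
\[
(x_i-\epsilon,\,4+i),\quad(4+i,\,y_i-\epsilon)\qquad(1\leq i\leq q).
\]
No two points of $\y_{s_0}\cup E$ lie on the same horizontal or
vertical line. The lines through these points cut $[-2,q+5]^2$ into an
array of cells, which we regard as squares. By Lemma~\ref{l:states},
$F$ is a union of cells. Put an $X$ in the cell immediately southwest
of each point, so that
\[
\x^+=\y_{s_0}\cup E.
\]

The southwest corner of the cell belonging to $(x_i,y_i)$ is
$(x_i-\epsilon,y_i-\epsilon)$, which is not in $F$. The southwest corner
of a cell belonging to a point of $E$ has a coordinate outside $[0,1]$.
Thus $\x^-$ is disjoint from the closed set $F$, and in particular no
cell of $F$ contains an $X$.

We now choose the weights. Let $o$ be the $X$ in the southwest corner
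of the array. Its row and column contain no cell of $F$. For every cell
which is not in $F$ and has no $X$, say in the column of $a$ and the
row of $b$, take the cycle of arrows $o\to a\to b\to o$. If $a=o$ or
$b=o$, omit the loop. None of these arrows corresponds to a cell of
$F$, and their union is a connected Eulerian graph. It defines a
weighted diagram whose free squares are exactly the cells of $F$. This
diagram is framed and satisfies (2).

The rows and columns of the three $X$'s belonging to $(2,4)$, $(3,3)$
and $(4,2)$ also contain no cell of $F$. The cycle through them in this
order contributes $1+1-1=1$ to $\rho$, and the reverse cycle
contributes $-1$. By adding copies of one of these cycles we obtain a
diagram $\DD$ with the same free squares and with $\rho(\DD)=0$.

It remains to verify (1). Let $\YY$ be the set of all $\y_s\cup E$,
where $s$ is a solution. By Lemma~\ref{l:states} these are distinct
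states. They contain the corner point $(q+5,q+5)$, and $\x^+$ is one of
them. The set $E$ and the boundary of the array are disjoint from $F$.
Lemma~\ref{l:moves} therefore shows that $\YY$ is closed, and that its
free rectangles correspond bijectively to the edges of the graph of
solutions, each directed towards the larger solution.

A square in this graph gives two decompositions of the domain
$D_{s\cup\{a,b\}}-D_s$ with different intermediate states. Any sign
assignment therefore has product $-1$ around it. By
Lemma~\ref{l:gauge}, there is an isomorphism of complexes
$C(V)\to C(\YY)$ taking each $s$ to $\pm(\y_s\cup E)$. Together with
Proposition~\ref{p:formal} this gives
\[
[H(C(\YY)),\x^+]=[H(C(V)),s_0]=[A,a].\qedhere
\]
\end{proof}

\end{document}
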